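\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\begin{document}
\title{Spectral Radius of Graphs at the Critical Density: Disproving a Conjecture of F\"uredi and K\"undgen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guiduli asked how a hereditary bound on the size of a graph limits its spectral radius. For a family $\cF$ of forbidden subgraphs with Tur\'an number $O(n^p)$, the spectral radius of an $\cF$-free graph is known to be $O(\sqrt n+n^{p-1})$ for every $p\neq3/2$. We show that this principle fails at $p=3/2$, even for finite families. There is a finite family $\cF$ of bipartite graphs with $\ex(n,\cF)=\Theta(n^{3/2})$ that admits $n$-vertex $\cF$-free graphs of spectral radius $\Omega(\sqrt{n\log\log n})$. The squared degrees of these graphs sum to $\Omega(n^2\log\log n)$, which disproves a conjecture of F\"uredi and K\"undgen (2006).

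The main tool is a stability theorem. It states that a graph with far more than $n^{3/2}$ edges, all of whose small subgraphs have a certain algebraic representation, contains a large set of vertices with coordinates in a finite affine plane.

\medskip
\noindent{\bf AMS Classification:} 05C50; 05C35
\end{abstract}

\section{Introduction}
Graphs in this paper are simple. We write $|G|$ for the order of a graph $G$, $e(G)$ for its size, $d(v)$ for the degree of a vertex $v$, and $\rho(G)$ for the largest eigenvalue of the adjacency matrix. Given a family $\cF$, a graph is {\it $\cF$-free} if it has no subgraph in $\cF$. The maxima of $e(G)$ and $\rho(G)$ over all $n$-vertex $\cF$-free graphs are denoted by $\ex(n,\cF)$ and $\spex(n,\cF)$.

Guiduli \cite{Guiduli} studied the spectral radius of graphs in which every subgraph obeys a given bound on its size. For the linear bound $e(H)\le t|H|+r$, Li, Wang and Zhai \cite{LWZ} proved his conjecture that $\rho(G)\le\sqrt{\lfloor t\rfloor n}+O(1)$ and found the extremal graphs. They closed with Guiduli's question on superlinear bounds, whose purpose is to deduce spectral Tur\'an theorems from classical ones. Cai, Zeng and Zhang answered it, with sharp constants that we omit.

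\begin{theorem}[\cite{CZZ}]\label{t0}
Let $c>0$ and $1<p\le2$. If $G$ has $n$ vertices and $e(H)\le c|H|^p$ for all $H\subseteq G$, then $\rho(G)=O(\sqrt n+n^{p-1})$ for $p\ne3/2$, and $\rho(G)=O(\sqrt{n\log n})$ for $p=3/2$. These orders cannot be improved in general.
\end{theorem}

Note that $\spex(n,\cF)\ge2\,\ex(n,\cF)/n$, and that $\spex(n,\cF)\ge\sqrt{n-1}$ whenever stars are $\cF$-free. Thus a Tur\'an number $\Theta(n^p)$ with $1<p\ne3/2$ determines the order of $\spex(n,\cF)$. For $p=2$ this follows from Nikiforov's spectral Erd\H os--Stone theorem \cite{Nikiforov}, and for $p>3/2$ it is due to Xu, Gao and Chang \cite{XGC}. The logarithm at $p=3/2$ is attained when one forbids all of the infinitely many graphs that are too dense. This leaves open the usual setting of Tur\'an theory, where $\cF$ is finite.

\begin{prob}\label{p1}
Let $\cF$ be a finite family with $\ex(n,\cF)=O(n^{3/2})$. Must $\spex(n,\cF)=O(\sqrt n)$?
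\end{prob}

The same logarithm appears in an older problem. F\"uredi and K\"undgen \cite{FK} proved that if $\ex(n,\cF)=O(n^p)$ with $1<p<2$, and $s=1/(2-p)$, then every $n$-vertex $\cF$-free graph has $\sum_vd(v)^s=O(n^s\log n)$. They conjectured that the logarithm can be removed (we follow the formulation in \cite{GLMP}). For $p=3/2$ the conjecture reads
\[\sum_{v\in V(G)}d(v)^2=O(n^2).\]
Gao, Liu, Ma and Pikhurko \cite{GLMP} confirmed the conjectured bound for $C_6$, for $\{C_4,C_6,\dots,C_{2\ell}\}$, and for bipartite graphs with bounded degrees on one side. Since $\sum_vd(v)^2\le n\rho(G)^2$, a positive answer to Problem \ref{p1} would give the case $p=3/2$ for all finite families.

We answer Problem \ref{p1} in the negative and disprove the conjecture.

\begin{theorem}\label{t1}
There are a finite family $\cF$ of bipartite graphs and a constant $c>0$ such that $\ex(n,\cF)=\Theta(n^{3/2})$, while for every large $n$ some $n$-vertex $\cF$-free graph $G$ satisfies
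\[\sum_{v\in V(G)}d(v)^2\ge c\,n^2\log\log n\qquad\text{and}\qquad\rho(G)\ge\sqrt{c\,n\log\log n}.\]
\end{theorem}

We now describe the family. An {\it $m$-representation} of a graph $G$ consists of a field $K$ of characteristic $7$ in which $-1$ is not a square, an injection $\varphi:V(G)\to K^2$ written as $\varphi(v)=(x_v,y_v)$, a set $U\subseteq V(G)$ containing exactly one end of each edge, and a total preorder $\preceq$ on $U$. Put
\[f(u,v)=y_u+y_v+x_ux_v,\qquad t(g;g_1,g_2)=\frac{(g-g_1)(g-g_2)}{g_1-g_2}.\]
The {\it label} of an edge $uv$ is $f(u,v)$, and we also call it a label {\it at} $u$ and at $v$. We require the following.
\begin{itemize}
\item[(R1)] No nonzero polynomial over $\F_7$ of degree at most $m$ in at most $m$ variables vanishes at a tuple of distinct labels.
\item[(R2)] If distinct vertices $u,u'$ have a common neighbor, then $x_u\ne x_{u'}$.
\item[(R3)] If $v\prec w$, if $g\ne g'$ are labels at $v$, and if $h\ne h'$ are labels at $w$, then $(g-g')^2-(h-h')^2$ is a nonzero square.
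\item[(R4)] If $v\preceq w$ and $v\preceq w'$, if $g,g',g_1,g_2$ are distinct labels at $v$, and if $h,h'$ are labels at $w,w'$ respectively, then
\[h-y_w+t(g;g_1,g_2)\ne h'-y_{w'}+t(g';g_1,g_2).\]
\end{itemize}
These conditions pass to subgraphs. Let $\cF_m$ be the finite family of bipartite graphs that have at most $m$ vertices, no isolated vertex, and no $m$-representation. Theorem \ref{t1} follows at once from the next two results.

\begin{theorem}\label{t2}
There is an integer $m$ such that $\ex(n,\cF_m)=O(n^{3/2})$.
\end{theorem}

\begin{theorem}\label{t3}
For every $m$ and all large $n$, there is an $n$-vertex $\cF_m$-free graph $G$ with $e(G)=\Omega(n^{3/2})$ and $\sum_vd(v)^2=\Omega(n^2\log\log n)$.
\end{theorem}

In Section 2, we use (R1) and (R2) to find a finite plane inside a putative counterexample to Theorem \ref{t2}. In Section 3, (R3) and (R4) show that this plane has too few lines to carry the edges. Theorem \ref{t3} is proved in Section 4.

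\section{Stability theorem}
Suppose that Theorem \ref{t2} is false, so that $\ex(n,\cF_m)/n^{3/2}$ is unbounded for every $m$. We use the regularization theorem of Erd\H os and Simonovits in the form of \cite[Proposition 2.7]{JS}. For $c\ge1$ and large $n$, a graph with $n$ vertices and at least $cn^{3/2}$ edges has a subgraph with $n'$ vertices and at least $\frac25cn'^{3/2}$ edges, whose degrees differ by at most an absolute constant factor; here $n'\to\infty$ with $n$. We apply this to a largest bipartite subgraph and then delete edges at random. By Chernoff's bound, we obtain for each $m$ a bipartite $\cF_m$-free graph $G_m$ of order $n_m\ge2^m$ with all degrees between $m\sqrt{n_m}$ and $\kappa m\sqrt{n_m}$, where $\kappa$ is absolute.

In this section and the next, $G$ is a nonprincipal ultraproduct of the graphs $G_m$. Sets and maps are {\it internal} if they are ultraproducts of finite sets and maps. Counting arguments and theorems on finite objects apply to them, and countably many internal sets with the finite intersection property have a common element ({\it saturation}). We now write $m$ and $n$ for the infinite integers given by the sequences $(m)$ and $(n_m)$, and set $N=\sqrt n$. Write $a\la b$ if $a\le N^\varepsilon b$ for every real $\varepsilon>0$, and $a\approx b$ if $a\la b\la a$. Every degree of $G$ is at least $mN$ and is $\approx N$.

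A finite subgraph of $G$ without isolated vertices occurs in almost all factors, so it has a $j$-representation for every finite $j$. By the compactness theorem, $G$ itself has a representation $(K,\varphi,U,\preceq)$ whose set $\cH$ of labels is algebraically independent over $\F_7$. Fix one, and let $\langle\cH\rangle$ be the $\F_7$-span of $\cH$. This representation need not be internal, so we cannot count with it directly. The stability theorem overcomes this on a large set of vertices.

\begin{theorem}\label{ts}
There exist an internal field $\F$ of order $q\approx N$ embedded in $K$, an internal set $B\subseteq V(G)\setminus U$ with $|B|\approx N^2$, an internal injection $\iota:B\to\F^2$, and an invertible affine map $\Lambda$ of $K^2$, such that $\varphi(b)=\Lambda(\iota(b))$ for all $b\in B$.
\end{theorem}

We use Hrushovski's coarse dimension \cite{Hrushovski}; see \cite[Section 2.1]{BB} for an exposition. For an internal set $Y$, let $\delta(Y)$ be the standard part of $\log|Y|/\log N$. For finite tuples of vertices $a$ and $C$, let $\delta(a/C)$ be the infimum of $\delta(Y)$ over all $C$-definable sets $Y$ containing $a$. The elements of the intersection of these sets are the {\it realizations} of the type $\tp(a/C)$, or the {\it conjugates} of $a$ over $C$. Any countable language of internal relations can be enlarged to another one in which the following hold.
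\begin{itemize}
\item $\delta(a/C)$ depends only on the type of $aC$, and $\delta(ab/C)=\delta(a/bC)+\delta(b/C)$.
\item A nonempty intersection of $C$-definable sets contains a tuple $a$ for which $\delta(a/C)$ is the infimum of $\delta$ over its $C$-definable supersets.
\end{itemize}
We fix such a language, containing adjacency and the relations $\cQ_j$ defined below. We call $a$ {\it independent from $E$ over $C$} if $\delta(a/CE)=\delta(a/C)$. This is symmetric in $a$ and $E$, and $a$ always has a conjugate over $C$ that is independent from $E$ over $C$. A type of positive dimension has uncountably many realizations. For a vertex $u$, we have $\delta(u)\le2$ and $\delta(w/u)\le1$ for every neighbor $w$. Moreover, for every $E$, infinitely many neighbors $w$ satisfy $\delta(w/uE)=1$.

Our basic identity is
\begin{equation}\label{e1}
f(u,w)-f(u',w)+f(u',w')-f(u,w')=(x_u-x_{u'})(x_w-x_{w'}).
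\end{equation}
For a $4$-cycle $(u,w,u',w')$, we call (\ref{e1}) its {\it value}, and $\{u,u'\}$ and $\{w,w'\}$ its {\it diagonals}. By (R2), the value is a nonzero element of $\langle\cH\rangle$.

A {\it fan} of odd length $k$ consists of an edge $ab$ and a disjoint path $z_0z_1\cdots z_k$, where $z_i$ is adjacent to $b$ for even $i$ and to $a$ for odd $i$. Its {\it ends} are $z_0$ and $z_k$. Put $\xi_i=x_a-x_{z_i}$ for even $i$, and $\xi_i=x_b-x_{z_i}$ for odd $i$. The $4$-cycle on $a,b,z_{i-1},z_i$ has value $D_i=\xi_{i-1}\xi_i$. Applying (\ref{e1}) to $(a,b,z_0,z_k)$ gives
\begin{equation}\label{e2}
f(z_0,z_k)=\frac{D_1D_3\cdots D_k}{D_2D_4\cdots D_{k-1}}+f(z_0,b)+f(a,z_k)-f(a,b).
\end{equation}
Two vertices are {\it linked} if they are adjacent or are the ends of a fan. Our first goal is to show that linked pairs are about as rare as edges.

For a vertex $u$, call $\tp(u/C)$ {\it tame} if there is an integer $c$ such that the coordinates of each realization lie in a field generated by the coordinates of $C$ and at most $c$ labels. For example, if $C$ contains two distinct neighbors of $u$, then $\tp(u/C)$ is tame, because by (R2) the two edges give a nonsingular linear system for the coordinates.

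\begin{claim}\label{c1}
If $\tp(u/C)$ is tame and $uw$ is an edge, then $\delta(u/Cw)=0$ or $\delta(w/Cu)=0$.
\end{claim}
\begin{proof}
Let $K_C$ be the field generated by the coordinates of $C$. Choose a finite set $\cH_0\subseteq\cH$ minimizing the transcendence degree of $E=K_C(\cH_0)$ over $\F_7(\cH_0)$. Then $E$ is countable, and $\cH'=\cH\setminus\cH_0$ is algebraically independent over $E$. In particular, $E(S)\cap E(S')=E(S\cap S')$ for $S,S'\subseteq\cH'$. Define the {\it rank} of a vertex $z$ as the least size of a set $S\subseteq\cH'$ with $x_z\in E(S)$ and $y_z\in E(S)+\langle\cH'\rangle$, or as $\infty$ if there is none.

We show that a vertex $z$ with uncountably many neighbors $z_i$ of rank at most $c$ has rank at most $c-1$. Let $S_i$ witness the rank of $z_i$. Since $f(z,z_i)$ is a label,
\[y_z+x_zx_{z_i}\in E(S_i)+g_i\quad\text{for some }g_i\in\langle\cH'\rangle.\]
Let $T_i$ be the union of $S_i$ and the support of $g_i$. By the $\Delta$-system lemma, we may pass to uncountably many indices such that $T_i\cap T_j=T$ for all $i\neq j$. We may also assume that $S=S_i\cap T$ and the part $g$ of $g_i$ supported on $T$ do not depend on $i$. The elements $x_{z_i}$ are distinct and $E(S)$ is countable, so some $S_i$ differs from $S$. Hence $|S|\le c-1$. The relations for two indices $i,j$ show that $x_z$ and $y_z-g$ lie in $E\big(S\cup((T_i\cup T_j)\setminus T)\big)$. Using two disjoint pairs of indices, we see that they lie in $E(S)$, as required.

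Suppose that both dimensions in the claim are positive. Then each realization of either $\tp(u/C)$ or $\tp(w/C)$ has uncountably many neighbors realizing the other type. The ranks on $\tp(u/C)$ are bounded, and the last paragraph lowers this bound indefinitely, a contradiction.
\end{proof}

\begin{claim}\label{c2}
(i) If $\delta(w)>1$ and $u,u'$ are distinct neighbors of $w$, then $\delta(w/uu')=0$.\\
(ii) If $u$ and $v$ are linked, then $\delta(uv)\le3$.
\end{claim}
\begin{proof}
Call the type of a vertex over $\emptyset$ {\it $s$-good} if its dimension exceeds $1$ and the following holds. For every realization $u$ and every finite tuple $E$, there is a tuple $C$, independent from $E$ over $u$, such that $\tp(u/C)$ is tame and $\delta(u/C)\ge s$. We show that an $s$-good type yields a $2s$-good type. Since dimensions of vertices are at most $2$, no type is then $s$-good with $s>0$.

Let $\tp(u)$ be $s$-good, and take a neighbor $w$ with $\delta(w/u)=1$. By additivity, $\delta(w)\ge\delta(u)>1$ and $\delta(u/w)\ge\delta(u)-1>0$. Consider any realization of $\tp(w)$, which we again call $w$, and any $E$. For $i=1,2$ in turn, choose $u_i$ so that $u_iw$ has the type of the original edge and $u_i$ is independent over $w$ from $E$ and all earlier choices. Then choose $C_i$, independent over $u_i$ from $Ew$ and all earlier choices, with $\tp(u_i/C_i)$ tame of dimension at least $s$.

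Now $E$, $u_1C_1$ and $u_2C_2$ are independent over $w$, so $u_1\ne u_2$. Every realization of $\tp(w/C_1C_2)$ therefore has two distinct neighbors realizing $\tp(u_1/C_1)$ and $\tp(u_2/C_2)$. Thus $\tp(w/C_1C_2)$ is tame. Since $\delta(w/u_iC_i)=1$, Claim \ref{c1} gives $\delta(u_i/wC_i)=0$, and so $\delta(w/C_i)\ge s+1$. By independence and additivity,
\[\delta(w/C_1C_2)\ge\delta(w/C_1)+\delta(w/C_2)-\delta(w)\ge2s.\]
Hence $\tp(w)$ is $2s$-good.

For (i), independent conjugates of $uu'$ over $w$ show that $\tp(w)$ is $\delta(w/uu')$-good.

For (ii), suppose that $\delta(u/v)=1+s$ with $s>0$. Given a realization of $\tp(u)$, again called $u$, and a tuple $E$, choose $v$ so that $uv$ has the original type and $v$ is independent from $E$ over $u$. Choose a neighbor $w$ of $u$ with $\delta(w/uvE)=1$. By (R2), we may require $x_w\ne x_v$. For each realization $u^*$ of $\tp(u/vw)$, the element $f(u^*,w)$ is a label, and by (\ref{e2}) the element $f(u^*,v)$ is a rational function of boundedly many labels. So $\tp(u/vw)$ is tame. Also $\delta(u/vw)\ge\delta(u/v)+1-2=s$. Thus $\tp(u)$ is $s$-good, a contradiction. Therefore $\delta(u/v)\le1$ and $\delta(uv)\le3$.
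\end{proof}

Next we find $4$-cycles that can be extended freely. There are at least $m^4n^2$ closed walks of length four in $G$. Let $\cQ_0$ be the set of those that are $4$-cycles in which each diagonal has at least $m$ common neighbors. At most $2(1+\kappa^2)m^2n^2$ walks are excluded. To {\it resample} a position of a walk is to replace its vertex by a uniformly random common neighbor of the two adjacent vertices. Let $\cQ_{j+1}$ consist of the members of $\cQ_j$ for which resampling any one position gives a member of $\cQ_j$ with probability at least $1-1/\log m$. Resampling preserves the uniform distribution on closed walks. Hence, by Markov's inequality, the proportion of walks outside $\cQ_j$ is $O_j((\log m)^j/m^2)$.

Put $\cQ=\bigcap_{j\in\mathbb N}\cQ_j$. Then $\cQ$ has a member of dimension at least $4$. Moreover, if each of finitely many paths $uw_iu'$ lies in a member of $\cQ$, then a union bound and saturation give infinitely many $w$ with $(u,w_i,u',w)\in\cQ$ for all $i$.

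A {\it body} is a finite subgraph of $G$, with all its $4$-cycles in $\cQ$, that is built from a $4$-cycle by repeatedly joining a new vertex to both vertices of an existing diagonal. We regard it as a tuple, so its conjugates are bodies of the same shape. By the last paragraph, each diagonal of a body can be used for an extension in infinitely many ways. A body $X$, or its type $\tp(X/C)$, is {\it large over $C$} if its first $4$-cycle has dimension at least $4$ over $C$.

\begin{claim}\label{c3}
If a body $X$ is large over $C$, then $\delta(X/C)=4$, and $\delta(X/uu')=0$ for every diagonal $\{u,u'\}$ of $X$.
\end{claim}
\begin{proof}
Let $(u,w,u',w')$ be the first cycle, and suppose that $\delta(u)\le1$. Then $\delta(u'/uw')=\delta(w/uw'u')=1$. Take conjugates $w_1,w_2$ of $w$ over $uw'u'$ such that $w,w_1,w_2$ are independent over this tuple, and put $C'=uw'w_1w_2$. Then $\tp(u'/C')$ is tame and $\delta(u'w/C')\ge4-2=2$. Both $u'$ and $w$ have a neighbor in $C'$, so $\delta(u'/C'w)=\delta(w/C'u')=1$, contrary to Claim \ref{c1}. Thus all four vertices have dimension greater than $1$. By Claim \ref{c2}(i), the cycle has dimension $0$ over each diagonal, and so each diagonal has dimension $4$.

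Now let a new vertex $w$ be joined to a diagonal $\{u,u'\}$ of dimension $4$. Then $\delta(u)=\delta(u')=2$ and $\delta(w)\ge4-\delta(uu'/w)\ge2$. Claim \ref{c2}(i) gives $\delta(w/uu')=0$, and also $\delta(uu'/ww')=0$ for every new diagonal $\{w,w'\}$. The claim follows by induction.
\end{proof}

A {\it refinement} of a large type $\tp(X/C)$ is a large type $\tp(Y/C')$, where $C'\supseteq C$ and $Y$ is a conjugate of $X$ over $C$. The next claim converts local invariants into properties of a whole refinement. We name positions in a conjugate of $X$ by the corresponding vertices of $X$.

\begin{claim}\label{c4}
Let $X$ be large over $C$, with diagonals $\{p,p'\}$, $\{s_1,s_2\}$ and $\{s_3,s_4\}$. Suppose that the four pairs
\[ps_1,\quad ps_2,\quad p's_3,\quad p's_4\]
are linked. Then $\tp(X/C)$ has a refinement with the following property. For each of its realizations $Y$, there are conjugates $X=X^0,X^1,\dots,X^4=Y$ of $X$ over $C$ such that $X^i$ and $X^{i-1}$ agree on the $i$-th pair.
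\end{claim}
\begin{proof}
Let $X^i$ be a conjugate of $X^{i-1}$ over $C$ and its $i$-th pair, independent from $X^0,\dots,X^{i-1}$ over these parameters. By Claim \ref{c2}(ii), $\delta(X^i/CX^0\cdots X^{i-1})\ge4-3=1$. The diagonal $\{p,p'\}$ of $X^2$ lies in $X^0\cup X^4$. The diagonal $\{s_1,s_2\}$ of $X^1$ lies in $X^0\cup X^2$, and the diagonal $\{s_3,s_4\}$ of $X^3$ lies in $X^2\cup X^4$. By Claim \ref{c3}, $\delta(X^1X^2X^3/X^0X^4)=0$. Hence $\delta(X^4/CX^0)\ge4$, and $\tp(X^4/CX^0)$ is the desired refinement.
\end{proof}

Since bodies are connected, all realizations of this refinement have the same positions in $U$ as $X$.

\begin{claim}\label{c5}
Every large type of bodies has a refinement on which the value of each $4$-cycle is constant.
\end{claim}
\begin{proof}
It suffices to treat one $4$-cycle $Q$. We may extend the body before refining and forget the added vertices afterwards.

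First, consider two fans of the same length $k\ge3$ with the same ends, and with values $D_i$ and $D_i'$. We assert that if $D_1,\dots,D_k$ are linearly independent over $\F_7$, then $D_1',\dots,D_k'$ form a basis of the same space. Let $\Pi$ and $\Pi'$ be the two fractions in (\ref{e2}), so that $\Pi-\Pi'\in\langle\cH\rangle$. A linear functional on $\langle\cH\rangle$ that vanishes on all $D_i'$ extends to a derivation $\partial$ of $\F_7(\cH)$, and
\[\sum_{i=1}^k(-1)^{i+1}(\partial D_i)\frac{\Pi}{D_i}=\partial\Pi=\partial(\Pi-\Pi')\in\F_7.\]
The elements $\Pi/D_i$ are distinct nonconstant Laurent monomials in the algebraically independent elements $D_i$. Thus all $\partial D_i$ vanish, and the assertion follows.

Extend a realization of our type by a fan $z_0\cdots z_9$ whose sixth $4$-cycle is $Q$. Each new vertex has infinitely many choices, and they give distinct values by (R2). So we can make $D_1,\dots,D_9$ linearly independent. Let $W$ be their span, and apply Claim \ref{c4} to the pairs
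\[z_9z_0,\quad z_9z_2,\quad z_7z_2,\quad z_7z_4.\]
These are the ends of nested fans of lengths $9,7,5,3$, all containing $Q$. By four uses of the assertion, the value of $Q$ lies in $W$ throughout the refinement. Repeat this from a realization of the refinement, choosing the other eight values linearly independent modulo the finite space $W$. The new span meets $W$ in a line. We conclude that the value of any $4$-cycle can be made constant up to a factor in $\F_7^*$.

It remains to remove this factor. Let $Q=(u,w,u',w')$. Add seven common neighbors to each diagonal of $Q$, and refine so that all values are constant up to factors in $\F_7^*$. Fix a realization $X$, and let $D$ be the value of $Q$ in $X$. By (R2), at least two common neighbors $s\in\{s_1,s_2\}$ of $w,w'$ satisfy $(x_u-x_s)/(x_u-x_{u'})\notin\F_7$. For such $s$, the value $D_s$ of $(u,w,s,w')$ is linearly independent of $D$, and $(s,w,u',w')$ has value $D-D_s$. In any other realization $Y$, these three values satisfy the same linear relation, so they are multiplied by one common factor $c(Y)$. Choose two common neighbors $p\in\{p_1,p_2\}$ of $u,u'$ in the same way, with values $D_p$.

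The edge $uw$ and the path $sw'u'p$ form a fan. By (\ref{e2}), in $Y$ we have
\[f(s,p)\in c(Y)\frac{D_sD_p}{D}+\langle\cH\rangle.\]
Since $D_sD_p/D$ is not a polynomial in the labels, two realizations that agree on $s$ and $p$ have the same factor. Now Claim \ref{c4}, applied to $p_1s_1$, $p_1s_2$, $p_2s_1$, $p_2s_2$, gives a refinement on which $c(Y)=1$.
\end{proof}

We can now fix individual labels and obtain an exact linear relation on an internal set.

\begin{claim}\label{c6}
There are $\theta\in\cH$, $\alpha\in K\setminus\{0,1\}$, $\gamma\in K^2$ and an internal set $T$ of quadruples $(v,z,z',z'')$, in which $z,z',z''$ are neighbors of $v\in U$, such that
\[f(v,z)=\theta\qquad\text{and}\qquad\alpha\varphi(z)+(1-\alpha)\varphi(z')=\varphi(z'')+\gamma\]
on $T$, and the number of pairs $(z,z')$ occurring in $T$ is $\approx N^4$.
\end{claim}
\begin{proof}
By Claim \ref{c4}, there is a large type of $4$-cycles in which one diagonal $\{u,u'\}$ always lies in $U$. Add $200$ common neighbors of $u,u'$. For each pair of these, add three common neighbors. For each pair within such a triple, add $200$ common neighbors. Refine so that all values are constant, and fix a realization $X$.

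By (\ref{e1}) and (R2), the differences $f(u',w)-f(u,w)$ are distinct for the $200$ vertices $w$. Discard the vertex with difference zero, if there is one. Since $199>14^2$, after possibly exchanging $u$ and $u'$ we find $15$ vertices with distinct labels $f(u',w)$. Say that $w,\tilde w$ conflict if $f(u,w)=f(u',\tilde w)$ or vice versa. Every subgraph of the conflict graph has at most as many edges as vertices, so it is $3$-colorable. Thus there are $w_1,\dots,w_5$ such that, in $X$, the labels $\theta_i=f(u',w_i)$ are distinct and differ from all the labels $\beta_j=f(u,w_j)$. We need the following fact.
\begin{itemize}
\item[$(*)$] Let $Y,Y'$ be realizations. If $uw_1$ has label $\beta_1$ in $Y$, and $uw_2$ has the same label in $Y$ and $Y'$, then $u'w_j$ has label $\theta_j$ in $Y'$ for $j=3,4,5$.
\end{itemize}
Indeed, in every realization and for $i\ne j$,
\[f(u',w_j)+f(u,w_i)-f(u,w_j)-f(u',w_i)=\theta_j+\beta_i-\beta_j-\theta_i.\]
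Comparing coefficients of $\theta_j$ modulo $7$ shows that $\theta_j\in\{f(u',w_j),f(u,w_i)\}$. In $Y$, the case $(i,j)=(1,2)$ gives $f(u',w_2)=\theta_2$, and then $f(u,w_2)\in\{\beta_2,\theta_1\}$. In $Y'$, the case $i=2$ now gives $(*)$.

Of the three vertices added to $\{w_3,w_4\}$, at least two, say $a$ and $a'$, have different labels to $w_3$ and $w_4$ in $X$. After possibly exchanging them, choose common neighbors $z_1,\dots,z_5$ of $a,a'$ just as we chose $w_1,\dots,w_5$ for $u,u'$. Apply Claim \ref{c4} to the edges $uw_1$, $uw_2$, $az_1$, $az_2$, and consider a resulting sequence $X^0,\dots,X^4$.

By $(*)$, the labels of $u'w_3$ and $u'w_4$ are the same in $X^2$ as in $X$. Since values are constant, so are the differences $f(a,w_3)-f(a,w_4)$ and $f(a',w_3)-f(a',w_4)$. A nonzero difference of two labels determines both labels. Hence the labels of $aw_3$ and $a'w_3$ are the same in $X^2$ as in $X$. The same reasoning, applied to the cycle $(a,w_3,a',z_1)$, fixes the label of $az_1$ in $X^2$. By $(*)$ for $a,a'$, the labels of $a'z_3$, $a'z_4$ and $a'z_5$ are the same in $X^4$ as in $X$.

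Thus these three labels are constant on the refinement. So is $\alpha=(x_{z_5}-x_{z_4})/(x_{z_3}-x_{z_4})$, which is a ratio of values, and $\alpha\ne0,1$ by (R2). Since $y_{z_j}=f(a',z_j)-y_{a'}-x_{a'}x_{z_j}$, the quadruple $(a',z_3,z_4,z_5)$ satisfies the required relations in every realization. These quadruples form a countable intersection of internal sets. The diagonal $\{z_3,z_4\}$ has dimension $4$ over the parameters, so saturation gives the required internal subset $T$.
\end{proof}

The rest of the proof follows the passage from approximate to exact fields due to Bourgain, Katz and Tao \cite{BKT}. It uses the Balog--Szemer\'edi--Gowers argument, Ruzsa's covering argument (see \cite{TV}), and a telescoping argument from \cite{Tao}. Since $\varphi$ is not internal, we carry out these arguments directly, quoting only the following lemma.

\begin{lemma}[{\cite[Corollary 6.20]{TV}}]\label{l1}
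There are absolute constants $c_0,c_1>0$ with the following property. If a bipartite graph has parts of size at most $n$ and at least $\varepsilon n^2$ edges, then its parts have subsets $P_1,P_2$ of size at least $c_0\varepsilon^{c_1}n$ such that every pair in $P_1\times P_2$ is joined by at least $c_0\varepsilon^{c_1}n^2$ walks of length three.
\end{lemma}

A {\it list} $L$ is any map from a nonempty internal index set to $K$ or $K^2$, and $|L|$ is the size of the index set. Sums of lists are defined on the product of the index sets, and $kL$ is the sum of $k$ copies of $L$ for a positive integer $k$. Write $\|L\|\le M$ if the index set has an internal partition into at most $M$ parts, on each of which $L$ is constant. Write $L\subseteq L'$ if $L=L'\circ g$ for an internal map $g$. A statement with a parameter holds {\it uniformly} if its index sets, partitions and maps depend internally on the parameter, and its bounds do not depend on it.

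\begin{claim}\label{c7}
The following hold, and they hold uniformly if their hypotheses do.\\
(i) If an internal relation assigns to each index $i$ of $L$ at least $M$ indices $j$ of $L'$ with $L(i)=L'(j)$, then $\|L\|\le|L'|/M$.\\
(ii) If $Y$ is an injective list and $\|L+Y\|\le M|Y|$, then $L\subseteq Y-Y+Z$ for a list $Z$ with $|Z|\le M$.
\end{claim}
\begin{proof}
For (i), choose internally a maximal family of indices whose assigned sets are pairwise disjoint. It has at most $|L'|/M$ members. Map each index to a member whose assigned set meets its own; the fibers form the partition. For (ii), assign to $i$ the $|Y|$ distinct parts containing the indices $(i,j)$ of $L+Y$, and choose a maximal family in the same way. Let $Z$ be the restriction of $L$ to this family.
\end{proof}

Below, $Z$ stands for lists with $|Z|\la1$, and an internal set of vertices also denotes the restriction of $\varphi$ to it. Let $E_\theta$ be the internal set of edges $vz$ occurring in $T$.

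\begin{claim}\label{c8}
There is an internal set $P\subseteq V(G)\setminus U$ with $|P|\approx N^2$ such that each vertex of $P$ lies in $\ga N$ edges of $E_\theta$, and $\|kP\|\la N^2$ for every fixed $k$.
\end{claim}
\begin{proof}
Let $\Gamma$ be the bipartite graph of the pairs $(z,z')$ in $T$, and choose one $z''$ for each pair. Delete each $z$ with fewer than $e(\Gamma)/(2n)$ partners. Since all degrees of $G$ are $\la N$, each remaining $z$ lies in $\ga N$ edges of $E_\theta$. Lemma \ref{l1} gives sets $P_1,P_2$ of size $\approx N^2$. Let $L_1=\alpha\varphi$ on $P_1$ and $L_2=(1-\alpha)\varphi$ on $P_2$. Each walk of length three from $z\in P_1$ to $z'\in P_2$ gives an expression
\[L_1(z)+L_2(z')=\varphi(z_1'')-\varphi(z_2'')+\varphi(z_3'')+\gamma,\]
and distinct walks give distinct triples because $\varphi$ is injective. By Claim \ref{c7}(i), $\|L_1+L_2\|\la N^6/N^4=N^2$.

Fix such a partition, and call a part {\it popular} if its size is at least half the average. Popular parts have size $\ga N^2$ and cover at least half of $P_1\times P_2$. Hence, for some $z_0'\in P_2$, the set $P$ of all $z$ with $(z,z_0')$ in a popular part has size $\approx N^2$. Given $z_1,\dots,z_k\in P$, choose $(a_i,b_i)$ in the part of $(z_i,z_0')$ for each $i$. Then
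\[\sum_{i=1}^k\big(L_1(z_i)+L_2(z_0')\big)=L_1(a_1)+\sum_{i=1}^{k-1}\big(L_1(a_{i+1})+L_2(b_i)\big)+L_2(b_k).\]
The right side depends only on $a_1$, $b_k$ and the parts of the pairs $(a_{i+1},b_i)$. There are $\la N^{2k+2}$ possibilities for these data. For fixed $z_1,\dots,z_k$, the data determine $b_1,a_2,b_2,\dots$ in turn, so $\ga N^{2k}$ possibilities occur. Claim \ref{c7}(i) gives $\|kP\|\la N^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ts}:}
Put $P_v=\{z\in P:vz\in E_\theta\}$. Then $\sum_v|P_v|\ga N^3$, and the vertices $v$ with $|P_v|$ at least half the average contribute at least half of this sum. So there is an internal set $S$ of $\approx N$ vertices with a common neighbor such that $|P_v|\approx N$ for all $v\in S$. By (R2), the elements $x_v$ with $v\in S$ are distinct.

The linear form $\pi_v(x,y)=y+x_vx$ is constant on $\varphi(P_v)$. Assign to an index $i$ of $kP$ the $|P_v|$ distinct parts of $(k+1)P$ that contain the indices $(i,z)$ with $z\in P_v$. Claim \ref{c7}(i) gives
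\begin{equation}\label{e3}
\|\pi_v(kP)\|\la N\quad\text{uniformly in }v\in S.
\end{equation}
Fix distinct $v_1,v_2,v_3\in S$. For $i=1,2$, let $X_i$ be the list $z\mapsto x_z$ on $P_{v_i}$; it is injective by (R2). On $P_{v_i}$, the element $\pi_v(\varphi(z))$ differs from $(x_v-x_{v_i})x_z$ by a constant. Hence (\ref{e3}) yields
\[\|kX_1\|\la N\quad\text{and}\quad\|X_1+\mu_vX_2\|\la N,\qquad\text{where }\mu_v=\frac{x_v-x_{v_2}}{x_v-x_{v_1}},\]
uniformly in $v\in S'=S\setminus\{v_1,v_2\}$. By Claim \ref{c7}(ii), $\mu_vX_2\subseteq X_1-X_1+Z$ and $X_1\subseteq\mu_{v_3}(X_2-X_2)+Z$. The elements $\zeta_v=\mu_v/\mu_{v_3}$ with $v\in S'$ are distinct, and in characteristic $7$ we get
\[\zeta_vX_1\subseteq2X_1-2X_1+Z\subseteq14X_1+Z\quad\text{uniformly in }v\in S'.\]

Let $\eta,\eta'$ be fixed polynomials over $\F_7$, evaluated at tuples of elements $\zeta_v$. By induction on sums and products, $\eta X_1\subseteq kX_1+Z$ for some fixed $k$. Therefore $\|\eta X_1+\eta'X_1\|\la N$, uniformly in the tuple of vertices $v$. By the Cauchy--Schwarz inequality, we can internally assign to each tuple $\ga N^3$ quadruples in $P_{v_1}^4$ with
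\begin{equation}\label{e4}
\eta\,(x_{z_1}-x_{z_2})=\eta'(x_{z_4}-x_{z_3}),\qquad(z_1,z_3)\ne(z_2,z_4).
\end{equation}
If $\eta'\ne0$, then $z_1\ne z_2$ in each of them. Taking $\eta'=1$, we see that $\eta=0$ exactly when the assigned quadruples have $z_3=z_4$. Thus {\it the vanishing of a fixed polynomial in the $\zeta_v$ is an internal condition on the vertices $v$.}

It follows that equality of values of a fixed quotient $\eta/\eta'$, where $\eta'\ne0$, is an internal equivalence relation. We identify the values with its classes. By (\ref{e4}), different values have disjoint sets of quadruples, so there are $\la N$ values.

Let $\F$ be the set of values of $(\zeta_a-\zeta_b)/(\zeta_c-\zeta_d)$, where $a,b,c,d\in S'$ and $c\ne d$. Let $\sigma$ belong to the field generated by the $\zeta_v$. The expression $\zeta_a+\sigma\zeta_d$ takes $\la N$ values on $\approx N^2$ pairs $(a,d)$. Two pairs therefore give the same value, and this shows that $\sigma\in\F$. Hence $\F$ is the field generated by the $\zeta_v$. Its operations are given by polynomial conditions, so it is an internal field, of order $q\approx N$.

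For each $\sigma\in\F$, relation (\ref{e4}) supplies $\ga N^3$ quadruples with $x_{z_4}=x_{z_3}+\sigma(x_{z_1}-x_{z_2})$. Fixing a most frequent triple $(z_1,z_2,z_3)$, we obtain an internal set $P'\subseteq P_{v_1}$ of size $\approx N$ and an internal map $\sigma:P'\to\F$ with $x_z=x_{z_3}+\lambda\sigma(z)$, where $\lambda\neq0$. For $i=2,3$, apply Claim \ref{c7}(ii) with $L=\pi_{v_i}(P)$ and $Y=\pi_{v_i}(P')$; its hypothesis holds by (\ref{e3}). We get
\[\pi_{v_i}(P)\subseteq(x_{v_i}-x_{v_1})\lambda\F+Z_i,\qquad|Z_i|\la1.\]
Choose an internal set $B\subseteq P$ of size $\approx N^2$ on which the indices in $Z_2$ and $Z_3$ are constant. Let $\iota(b)$ be the pair of corresponding elements of $\F$. Since $\pi_{v_2}$ and $\pi_{v_3}$ are independent linear forms, $\varphi=\Lambda\circ\iota$ on $B$ for an invertible affine map $\Lambda$. \qed

\section{Proof of Theorem \ref{t2}}
We keep the graph $G$ of Section 2, take $\F$, $q$ and $B$ from Theorem \ref{ts}, and identify $B$ with its image in $\F^2$. A {\it direction} is a one-dimensional $\F$-subspace of $\F^2$. We will use Vinh's incidence bound.

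\begin{lemma}[\cite{Vinh}]\label{l2}
A set $B$ of points and a set $\mathcal L$ of lines in $\F_q^2$ have at most $|B||\mathcal L|/q+\sqrt{q|B||\mathcal L|}$ incidences.
\end{lemma}

Let $W$ be the internal set of vertices with more than $q^{1/4}$ neighbors in $B$. Then $W\subseteq U$. The other vertices send at most $nq^{1/4}$ edges to $B$, so
\begin{equation}\label{e5}
e(B,W)\ge\tfrac12\,mN|B|.
\end{equation}
For $v\in W$, compose the linear part of $\Lambda$ with the form $(x,y)\mapsto y+x_vx$, and let $\omega_v$ be the kernel of the resulting map on $\F^2$. This is a proper $\F$-subspace. Two edges from $v$ to $B$ have the same label exactly when their ends in $B$ are congruent modulo $\omega_v$.

\begin{claim}\label{c9}
Each $\omega_v$ is a direction, and the map $v\mapsto\omega_v$ is internal. If $\omega_v=\omega_w$, then $x_v=x_w$.
\end{claim}
\begin{proof}
Suppose that the neighbors of $v$ in $B$ meet $r$ cosets of $\omega_v$, and choose one neighbor in each. If two $20$-element sets of chosen neighbors have the same sum in $\F^2$, then their labels to $v$ have the same sum. By (R1), the two sets coincide. Hence $\binom r{20}\le q^2$, and so $r\le q^{1/9}$. In particular, $\omega_v\ne\{0\}$.

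If the neighbors were covered by at most $q^{1/9}$ cosets of each of two directions, then there would be at most $q^{2/9}<q^{1/4}$ of them. So $\omega_v$ is the only direction with this internal property. Finally, the linear part of $\Lambda$ maps $\omega_v$ into the $K$-line spanned by $(1,-x_v)$, so $\omega_v$ determines $x_v$.
\end{proof}

By (R2), each $b\in B$ has at most one neighbor in $W$ with a given direction. Thus (\ref{e5}) gives $q+1\ge mN/2$, and $R=q/N$ is infinite. Let $\mathcal L$ be the set of lines $b+\omega_v$, taken over all edges $bv$ between $B$ and $W$. Distinct edges give distinct incidences between $B$ and $\mathcal L$.

\begin{claim}\label{c10}
$|\mathcal L|\le4qN$.
\end{claim}
\begin{proof}
For each direction $\omega$, choose internally a linear form $o_\omega:\F^2\to\F$ with kernel $\omega$. By Claim \ref{c9}, there are $c_\omega\in K$ and $\nu_\omega\in K^*$ such that
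\begin{equation}\label{e6}
f(b,v)-y_v=c_\omega+\nu_\omega o_\omega(b)\quad\text{whenever }b\in B\text{ and }\omega_v=\omega.
\end{equation}
Let $O_v\subseteq\F$ be the set of values of $o_{\omega_v}$ on the neighbors of $v$ in $B$. Its elements correspond to the lines contributed by $v$. The vertices with $|O_v|\le R$ contribute at most $Rn=qN$ lines in total.

Fix $\omega$, and let $W_\omega$ be the set of $v\in W$ with $\omega_v=\omega$ and $|O_v|>R$. Suppose that it is nonempty. We first find a least element of $W_\omega$ under $\preceq$; an argument is needed because $\preceq$ need not be internal. Choose internally distinct $o_v,o_v'\in O_v$ for each $v$. Write $v\to w$ if $(o_v-o_v')^2-(o_w-o_w')^2$ is a nonzero square in $\F$. Since $-1$ is not a square in $K$, this internal relation is asymmetric, and exactly one of $a$ and $-a$ is a square in $\F$ for each $a\in\F^*$. It follows that an element of $\F$ that is a square in $K$ is a square in $\F$. By (R3) and (\ref{e6}), $v\prec w$ implies $v\to w$, and hence $v\to w$ implies $v\preceq w$.

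Let $v$ have maximum outdegree in $W_\omega$. If $w\prec v$, then $w\to v$, and $w\to z$ whenever $v\to z$. This contradicts maximality, so $v$ is a least element.

Put $O=\bigcup_{w\in W_\omega}O_w$. By (\ref{e6}) and the definition of $t$, condition (R4) shows that the translates
\[O+t(o;o_v,o_v'),\qquad o\in O_v\setminus\{o_v,o_v'\},\]
are pairwise disjoint subsets of $\F$. Therefore $|O|\le q/(R-2)\le2N$. Summing over the $q+1$ directions gives $|\mathcal L|\le qN+2N(q+1)\le4qN$.
\end{proof}

Combining (\ref{e5}), Lemma \ref{l2} and Claim \ref{c10}, and using $q\approx N$ and $|B|\approx N^2$, we obtain
\[\tfrac12\,mN|B|\le4N|B|+2q\sqrt{N|B|}\le5N|B|.\]
This is impossible because $m$ is infinite, and Theorem \ref{t2} follows.

\section{Construction of graphs with large spectral radius}
In this section all graphs and fields are finite, and $m$ is a fixed integer. As in F\"uredi's graphs \cite{Furedi}, adjacency will mean that a bilinear expression lies in a prescribed set. One side will be a union of layers of very different sizes, a device familiar from Pyber, R\"odl and Szemer\'edi \cite{PRS}. Each layer will contribute equally to the sum of squared degrees.

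Let $\ell$ be a large odd integer, $q=7^\ell$ and $K=\F_q$. Then $-1$ is not a square in $K$. Put
\[k=\Big\lfloor\frac{\log_7\ell}{10}\Big\rfloor,\qquad r=\sum_{j=k}^{2k}7^j\le2\ell^{1/5}.\]
We use Weil's bound to choose the labels.

\begin{lemma}[{see \cite[Theorem 5.41]{LN}}]\label{l3}
If $\chi$ is the quadratic character of $\F_q$ and $p$ is a squarefree polynomial of degree $d\ge1$, then $|\sum_{z\in\F_q}\chi(p(z))|\le(d-1)\sqrt q$.
\end{lemma}

\begin{claim}\label{c11}
There are disjoint ordered sets $H_k,\dots,H_{2k}\subseteq K$ with $|H_j|=7^j$ such that:\\
(i) the elements of $\cH=\bigcup_jH_j$ satisfy (R1);\\
(ii) $(g-g')^2-(h-h')^2$ is a nonzero square for $i<j$, distinct $g,g'\in H_i$ and distinct $h,h'\in H_j$;\\
(iii) the elements of $\cH$, together with all $t(g;g_1,g_2)$ for distinct $g,g_1,g_2$ in a common set $H_j$ with $g_1<g_2$, are linearly independent over $\F_7$.
\end{claim}
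\begin{proof}
Choose the $r$ elements one at a time, in increasing order of $j$, keeping them linearly independent. For a new element $z$, condition (ii) asks that $M\le r^3$ quadratics $(g-g')^2-(h-z)^2$ be nonzero squares. Their roots $h\pm(g-g')$ are all distinct. Expanding the product of the factors $(1+\chi)/2$ and applying Lemma \ref{l3}, we find $q2^{-M}+O(M\sqrt q)$ suitable values of $z$. At most $7^r$ of them violate linear independence. So the proportion of tuples in $K^r$ that satisfy (ii) is at least $2^{-r^4-r}=q^{-o(1)}$.

If the elements of $\cH$ are indeterminates, then (iii) holds. Indeed, multiply a linear relation by $g_1-g_2$ and set $g_2=g_1$. This leaves $\sum_gc_g(g-g_1)^2=0$, where $c_g$ is the coefficient of $t(g;g_1,g_2)$, so all these coefficients vanish. After clearing denominators, a failure of (iii) is thus a zero of one of at most $7^{r^3}$ nonzero polynomials of degree at most $r^2$. By the Schwartz--Zippel lemma, (i) or (iii) fails for a proportion at most $(7^{r^3}r^2+O_m(r^m))/q=q^{-1+o(1)}$ of all tuples. Hence some tuple satisfies all three conditions.
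\end{proof}

Choose $\psi:\cH\to\F_7^{2k+1}$ that maps each $H_j$ bijectively onto the vectors supported on the first $j$ coordinates. By Claim \ref{c11}(iii), there are $\F_7$-linear maps $\pi,\pi':K\to\F_7^{2k+1}$ with
\[\pi(h)=\psi(h),\qquad\pi'(h)=0,\qquad\pi'\big(t(g;g_1,g_2)\big)=\psi(g)\]
for all $h\in\cH$ and all triples in (iii). Since $\ell>r^3+4k+2$, we can also make $(\pi,\pi')$ surjective. Let subscripts denote coordinates, and define, for $k\le j\le2k$,
\begin{align*}
B&=\{(x,y)\in K^2:\ \pi(y)=0,\ \pi'(y)_1=1\},\\
U_j&=\{(x,y)\in K^2:\ x\ne0,\ \pi(y)_i=\pi'(y)_i=0\text{ for }i\le j,\ \pi'(y)_{j+1}=1\}.
\end{align*}
These sets are pairwise disjoint. Let $G$ have parts $B$ and $U=\bigcup_jU_j$, where $b\in B$ is adjacent to $v\in U_j$ if $f(b,v)\in H_j$. For $v\in U_i$ and $w\in U_j$, let $v\preceq w$ mean that $i\le j$.

\begin{claim}\label{c12}
With $\varphi$ the identity, this is an $m$-representation of $G$.
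\end{claim}
\begin{proof}
Conditions (R1) and (R3) are parts (i) and (ii) of Claim \ref{c11}.

For (R2), let $u,u'$ have a common neighbor and $x_u=x_{u'}$. Then $y_u-y_{u'}=h-h'$, where $h,h'$ are the labels of the two edges. If $u,u'\in B$, then $h,h'$ lie in the same $H_j$. If $u,u'\in U$, then $\pi'(y_u)=\pi'(y_{u'})$, so $u,u'$ lie in the same $U_j$, and again $h,h'\in H_j$. In both cases, the first $j$ coordinates of $\pi$ give $\psi(h)=\psi(h')$. Thus $h=h'$ and $u=u'$.

For (R4), let $v\in U_i$. Apply $\pi'$ to the two sides and keep the first $i$ coordinates. The results are $\pm\psi(g)$ and $\pm\psi(g')$, with the same sign, so they are different.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}:}
By Claim \ref{c12}, $G$ is $\cF_m$-free. We have $|B|=q^27^{-2k-2}$ and $|U_j|=q(q-1)7^{-2j-1}$, so $|G|\le9|B|$. Let $v\in U_j$. For each $h\in H_j$ and each of the $|B|/q$ possible values of $y_b$, the equation $f(b,v)=h$ has exactly one solution $x_b$. Hence $d(v)=7^j|B|/q$. It follows that
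\[e(G)\ge(q-1)7^{-k-1}|B|\ge\tfrac12|B|^{3/2}\qquad\text{and}\qquad\sum_{v\in U}d(v)^2=(k+1)\frac{q-1}{7q}|B|^2.\]
Given $n$, take the largest odd $\ell$ with $9|B|\le n$, and add isolated vertices to reach order $n$. Increasing $\ell$ by $2$ multiplies $|B|$ by at most $7^4$, so $|B|=\Theta(n)$ and $k=\Theta(\log\log n)$. This proves Theorem \ref{t3}. \qed

\medskip
Taking $\cF=\cF_m$ with $m$ from Theorem \ref{t2}, and using $\rho(G)^2\ge\frac1n\sum_vd(v)^2$, we obtain Theorem \ref{t1}.

\section{Concluding remarks}
Theorems \ref{t0} and \ref{t1} show that $p=3/2$ is the only exponent in $(1,2]$ at which a finite family can have $\ex(n,\cF)=O(n^p)$ without having $\spex(n,\cF)=O(\sqrt n+n^{p-1})$. For our family they give
\[\Omega\big(\sqrt{n\log\log n}\big)\le\spex(n,\cF)\le O\big(\sqrt{n\log n}\big).\]
We have not closed this gap. The choice of labels in Claim \ref{c11} allows only a power of $\log q$ labels, and this limits the number of layers. Also, the integer $m$ in Theorem \ref{t2} comes from a compactness argument, so the proof gives no bound on the size of $\cF$. In particular, it does not decide the case of a single forbidden graph.

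\begin{prob}
Is there a finite family $\cF$ with $\ex(n,\cF)=O(n^{3/2})$ and $\spex(n,\cF)=\Theta(\sqrt{n\log n})$? Can the family in Theorem \ref{t1} consist of one graph?
\end{prob}

\end{document}
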